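\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\cat}{{}^\frown}
\newcommand{\emp}{\langle\rangle}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\lab}{\operatorname{lab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Isometry spectra of Lebesgue spaces]{The isometry spectra of computable copies of $\ell^p$ and other Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p \geq 1$ be a computable real other than $2$. McNicholl and Stull proved that the degrees that compute an isometry between the standard presentation of $\ell^p$ and another computable presentation form a cone with a c.e.\ base. We solve the problem for two arbitrary computable presentations. A set of degrees arises in this way if and only if it contains $\mathbf{0}'$ and is the set of degrees that compute a path through some computable tree. Thus a pair need not have an isometry degree, and the isometry degrees of pairs are exactly the $\Delta^0_2$ degrees. We obtain a complete classification for every other separable $L^p$ space as well.
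\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Two computable presentations of one structure may be far from computably isomorphic. The obstruction is measured by the set of Turing degrees that compute an isomorphism between them, which is called their isomorphism spectrum (see \cite{LG}). For two presentations of a Banach space, we call the set of degrees that compute a surjective linear isometry between them their \emph{isometry spectrum}. Its least element, if there is one, is the \emph{isometry degree} of the pair. The isometry degree of a single presentation is that of the pair it forms with the standard presentation.

Throughout the paper, $p$ is a computable real with $p \geq 1$ and $p \neq 2$. The separable $L^p$ spaces that are not computably categorical are $\ell^p$, $\ell^p_n \oplus L^p[0,1]$ for $n \geq 1$, and $\ell^p \oplus L^p[0,1]$. Their degrees of categoricity are $\mathbf{0}'$, $\mathbf{0}'$, and $\mathbf{0}''$ respectively \cite{M17, CMS, BM}. None of them has a computable presentation when the exponent is incomputable \cite{M20, XZ}, so our assumption on $p$ costs nothing.

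McNicholl and Stull \cite{MS} introduced degrees of isomorphism for arbitrary pairs. They settled the case of $\ell^p$ when one member of the pair is standard: the degree always exists, and the degrees obtained are the c.e.\ ones. Franklin and McNicholl \cite{FM} continued this work for the standard presentations of the other Lebesgue spaces. Here we drop the requirement that one presentation be standard, and we determine the whole spectrum.

When $S \subseteq \N^*$ is a computable tree, let $\Path(S)$ be the set of degrees that compute an infinite path through $S$. We call such a set a \emph{path spectrum}. Every isometry spectrum of a pair of computable presentations is a path spectrum \cite{FM}, and it contains the degree of categoricity of the space. Our main theorem says that, when there are infinitely many atoms, nothing else constrains it.

\begin{theorem}\label{thm:main}
Let $\mathcal{U}$ be a set of Turing degrees.
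\begin{enumerate}
\item $\mathcal{U}$ is the isometry spectrum of a pair of computable presentations of $\ell^p$ if and only if it is a path spectrum that contains $\mathbf{0}'$.
\item $\mathcal{U}$ is the isometry spectrum of a pair of computable presentations of $\ell^p \oplus L^p[0,1]$ if and only if it is a path spectrum that contains $\mathbf{0}''$.
\end{enumerate}
\end{theorem}

Following Csima and Rossegger \cite{CR}, call a degree \emph{treeable} if it is the least element of a path spectrum.

\begin{corollary}\label{cor:degrees}
The isometry degrees of pairs of computable presentations of $\ell^p$ are exactly the $\Delta^0_2$ degrees. For $\ell^p \oplus L^p[0,1]$ they are exactly the treeable degrees $\mathbf{d} \leq \mathbf{0}''$. Each space has a pair whose spectrum is the set of PA degrees, and such a pair has no isometry degree.
\end{corollary}

We deduce Theorem \ref{thm:main} from a sharper statement, in which $\Cone(\mathbf{d})$ denotes the set of degrees $\mathbf{x} \geq \mathbf{d}$.

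\begin{theorem}\label{thm:core}
Let $S \subseteq \N^*$ be a computable tree.
\begin{enumerate}
\item For every c.e.\ degree $\mathbf{c}$, there are two computable presentations of $\ell^p$, each of isometry degree $\mathbf{c}$, whose spectrum is $\Path(S) \cup \Cone(\mathbf{c})$.
\item There are two computable presentations of $\ell^p \oplus L^p[0,1]$ whose spectrum is $\Path(S) \cup \Cone(\mathbf{0}'')$.
\end{enumerate}
\end{theorem}

With finitely many atoms the answer is quite different. Recall that a \emph{d.c.e.\ real} is a difference of two left-c.e.\ reals.

\begin{theorem}\label{thm:finite}
Let $n \geq 1$. The isometry spectra of pairs of computable presentations of $\ell^p_n \oplus L^p[0,1]$ are exactly the sets
\begin{equation}\label{eq:cones}
\bigcup_{\sigma} \Cone\big(\deg(x_1 - y_{\sigma(1)}, \ldots, x_n - y_{\sigma(n)})\big),
\end{equation}
where the $x_i$ and $y_i$ are left-c.e.\ reals and $\sigma$ ranges over the permutations of $\{1, \ldots, n\}$. The isometry degrees of these pairs are exactly the degrees of $n$-tuples of d.c.e.\ reals. Every pair has an isometry degree if and only if $n = 1$.
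\end{theorem}

Finally, we extend the theorem of \cite{MS} on single presentations to the space with infinitely many atoms and a nonatomic part. A degree is \emph{2-CEA} if it contains a set $C \oplus D$ with $C$ c.e.\ and $D$ c.e.\ in $C$.

\begin{theorem}\label{thm:standard}
Every computable presentation of $\ell^p \oplus L^p[0,1]$ has an isometry degree, and the degrees obtained are exactly the 2-CEA degrees.
\end{theorem}

The proof of Theorem \ref{thm:core} borrows two devices. One is Morozov's coding of paths by finite sets of nodes under symmetric difference \cite{Mor} (see also \cite{KM, FT, Tur}). The other is to hide a c.e.\ set in the mass that an apparent atom gradually sheds, as in \cite{BM}. Morozov's coding relies on a predecessor function that isomorphisms must respect. An isometry of $\ell^p$ is free to permute the atoms in any way, so no such function is available. The new point is that an isometry that does not compute the hidden set must respect enough of the predecessor relation to reveal a path.

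Section \ref{sec:back} collects the results we quote. Section \ref{sec:prelim} builds the presentations for Theorem \ref{thm:core}, and Section \ref{sec:persist} proves the main fact about their computable vectors. Sections \ref{sec:path.to.iso} and \ref{sec:iso.to.path} pass from paths to isometries and back. Theorems \ref{thm:finite} and \ref{thm:standard} are proved in Sections \ref{sec:finite} and \ref{sec:standard}.

\section{Background}\label{sec:back}

\subsection{Trees and reals}

We write $\N^*$ for the set of finite sequences of natural numbers and $\emp$ for the empty sequence. A tree is a nonempty subset of $\N^*$ that is closed under prefixes. When $F \subseteq \N^{k+1}$ is finite, let $\partial F$ be the set of all $\nu \in \N^k$ that have an odd number of children in $F$. Thus $\partial(F \sd F') = \partial F \sd \partial F'$, where $\sd$ is symmetric difference.

Left-c.e.\ and right-c.e.\ reals have c.e.\ degree. A finite sum of left-c.e.\ reals computes each of its terms. If $r_0, r_1, \ldots \in [0,1]$ are uniformly right-c.e., then an oracle computes this sequence if and only if it computes the right-c.e.\ real $\sum_n 2^{-n} r_n$. This is the compression argument of \cite[Section 4]{MS}.

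\subsection{Background from functional analysis}

The scalars may be real or complex. Direct sums are $\ell^p$-sums, $\chi_E$ is the characteristic function of $E$, and $\lambda$ is Lebesgue measure. An \emph{isometry} is always linear and surjective. We need the following form of the Banach--Lamperti theorem.

\begin{theorem}[\cite{Lam}]\label{thm:lamperti}
Let $T : L^p(\mu_0) \to L^p(\mu_1)$ be an isometry, where $\mu_0$ and $\mu_1$ are $\sigma$-finite. There is a Boolean isomorphism $\pi$ between the algebras of measurable sets modulo null sets such that $T(f \chi_E) = T(f) \chi_{\pi(E)}$ for all $f$ and $E$.
\end{theorem}

In particular, $\pi$ maps atoms to atoms, it maps the support of $f$ to that of $Tf$, and $\int_E |f|^p \, d\mu_0 = \int_{\pi(E)} |Tf|^p \, d\mu_1$.

\subsection{Background from computable analysis}

Our definitions are those of \cite{MS}. A presentation of a Banach space is given by a linearly dense sequence. Its rational vectors are the rational linear combinations of the terms, and it is computable if their norms are uniformly computable. A vector is $X$-computable if $X$ computes arbitrarily good rational approximations to it. An isometry between computable presentations is $X$-computable if and only if it maps some linearly dense $X$-computable sequence to an $X$-computable sequence. Its inverse is then $X$-computable too.

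\begin{theorem}[{\cite[Section 3]{FM}}]\label{thm:pi01}
The isometry spectrum of two computable presentations of a Banach space is a path spectrum.
\end{theorem}

\begin{theorem}[\cite{M17, BM}]\label{thm:upper}
The degree $\mathbf{0}'$ computes an isometry between any two computable presentations of $\ell^p$, and $\mathbf{0}''$ does so for $\ell^p \oplus L^p[0,1]$.
\end{theorem}

A \emph{disintegration} of an $L^p$ space is an injective map $\phi$ from a tree to the nonzero vectors such that its range is linearly dense, incomparable nodes receive disjointly supported vectors, and the vector at a nonterminal node is the sum of the vectors at its children. A computable disintegration has a c.e.\ domain.

\begin{theorem}[\cite{CMS}]\label{thm:disint}
Every computable presentation of a nonzero $L^p$ space has a computable disintegration.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

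Fix a computable tree $S$ and a power $\epsilon$ of $1/2$ with $\epsilon \leq 10^{-p}$. We treat both parts of Theorem \ref{thm:core} at once. The measure spaces are built from a Markov chain whose states carry finite sets of nodes.

\subsection{Weights}

The construction depends on a computable sequence $c_1, c_2, \ldots$ of natural numbers and on a set $H$, chosen in one of two ways.
\begin{itemize}
\item \emph{Case I.} $H$ is an infinite c.e.\ set of degree $\mathbf{c}$, and the sequence enumerates $H$ without repetition.
\item \emph{Case II.} $H = \emptyset''$. The number $2n$ occurs once in the sequence if $n \in \emptyset'$, and otherwise not at all. The number $2n+1$ occurs $1 + |W_n|$ times, where $W_n$ is the $n$th c.e.\ set.
\end{itemize}
Let $w_t = \epsilon 2^{-c_t - 2}$. A stage $u \geq 1$ is \emph{alive at time $t$} if $u \leq t$ and $c_u \notin \{c_{u+1}, \ldots, c_t\}$. It is \emph{permanent} if it is alive at every $t \geq u$. There are infinitely many permanent stages, and in Case I every stage is permanent. For every $t$,
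\begin{equation}\label{eq:weights}
\sum_{u \text{ alive at } t} 2 w_u \leq \epsilon.
\end{equation}

Call a set $Z$ of permanent stages \emph{hard for $X$} if $Z \leq_T X$ and $X$ computes no function $b$ with $\sum_{t \in Z,\, t > b(k)} w_t < 2^{-k}$ for all $k$.

\begin{lemma}\label{lm:hard}
If $H \not\leq_T X$, then some set is hard for $X$.
\end{lemma}

\begin{proof}
Suppose $Z$ is an $X$-computable set of permanent stages that is not hard for $X$. Given $m$, the oracle $X$ can bound the stages $t \in Z$ with $c_t = m$, so it computes $\{c_t : t \in Z\}$. In Case I, it therefore suffices to let $Z$ consist of all stages. In Case II, if $\emptyset' \not\leq_T X$, let $Z = \{t : c_t \text{ is even}\}$. If $\emptyset' \leq_T X$, let $Z$ be the $\Pi^0_1$ set of all permanent stages; then $2n + 1 \in \{c_t : t \in Z\}$ if and only if $W_n$ is finite.
\end{proof}

\subsection{States}

A \emph{state of depth $k$} is a sequence
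\[
q = \big(F_0, (t_1, F_1), \ldots, (t_k, F_k)\big)
\]
in which $1 \leq t_1 < \cdots < t_k$, each $F_j$ is a finite subset of $\N^j$, and $\partial F_j = F_{j-1}$ for $1 \leq j \leq k$. As an exception, when $k \geq 1$ we allow $F_k$ to be a special symbol $*$. In that case $q$ is \emph{frozen}, and otherwise it is \emph{active}. We use the following terms.
\begin{itemize}
\item $q$ is \emph{even} if $F_0 = \emptyset$ and \emph{odd} if $F_0 = \{\emp\}$.
\item $q$ is \emph{permanent} if all of its stages $t_j$ are permanent.
\item $q$ is \emph{available at time $t$} if all of its stages are alive at $t$ and $F_j \subseteq \{0, \ldots, t-1\}^j$ whenever $F_j \neq *$.
\item The \emph{label} $\lab(q)$ is obtained by replacing each set $F_j$ with $F_j \setminus S$. The stages and the symbol $*$ are retained.
\end{itemize}
Only finitely many states are available at each time. A state $q$ as above that is available at time $t - 1$ makes a random move at time $t$, as follows.
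\begin{enumerate}
\item[(a)] If some $t_j$ is not alive at $t$, then $q$ moves to its prefix of depth $j - 1$, for the least such $j$.
\item[(b)] Otherwise, if $q$ is frozen, it stays as it is.
\item[(c)] Otherwise, $q$ stays as it is with probability $1 - 2w_t$, and it moves to $q \cat (t, *)$ with probability $w_t$. With the remaining probability $w_t$ it moves to $q \cat (t, F)$, where $F$ is uniformly distributed among the subsets of $\{0, \ldots, t-1\}^{k+1}$ that satisfy $\partial F = F_k$.
\end{enumerate}
The sets $F$ in (c) form a fiber of a surjective linear map over the two-element field, so their number is a power of $2$. Hence the probability $P_t(q, r)$ of moving from $q$ to $r$ is a dyadic rational. The new state is available at $t$ and has the same parity as $q$.

We next define, by recursion on $t$, a positive dyadic rational \emph{size} $m_t(q)$ for each $q$ available at $t$. It will depend only on $t$ and $\lab(q)$. The times at which some state with a given label is available form an interval, and we call the label \emph{new} at the first of these times. To choose a \emph{fresh number} at time $t$ is to choose a power of $1/2$ of which every $m_{t-1}(q) P_t(q, r)$ is an integer multiple. We also require the $n$th fresh number chosen in the construction to be at most $2^{-n}$ times the preceding one. At time $t$:
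\begin{itemize}
\item each new label $L$ receives a fresh number $\delta(L)$ as its size;
\item each frozen label that is not new keeps its size;
\item each active label that is not new has its size multiplied by $1 - 2w_t$ in Case I, and receives a fresh number as its size in Case II.
\end{itemize}
The number
\[
n_t(q, r) = m_{t-1}(q) P_t(q, r) / m_t(r)
\]
is always an integer. Indeed, if $P_t(q,r) > 0$ and $m_t(r)$ is not fresh, then $r = q$ and $n_t(q,r) = 1$. The rapid decrease of the fresh numbers gives the following separation property.
\begin{equation}\label{eq:lacunary}
\parbox{0.8\textwidth}{For each $M \geq 1$, only finitely many pairs of distinct labels $L, L'$ satisfy $1/M \leq \delta(L')/\delta(L) \leq M$.}
\end{equation}

\subsection{Two presentations}

We form a computable forest whose nodes are called \emph{cells}. Each cell has a time and a state. For every $t$ and every $q$ available at $t$, there are infinitely many roots with time $t$ and state $q$. A cell with time $t - 1$ and state $q$ has $n_t(q, r)$ children with time $t$ and state $r$. The depth of a cell means the depth of its state.

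Let $\Omega_0$ be the set of infinite branches that begin at a root with an even state, and define $\Omega_1$ likewise with odd states. We identify a cell with the set of branches through it, although we remember its time. Let $\mu$ be the $\sigma$-finite Borel measure on $\Omega_0 \cup \Omega_1$ that gives measure $m_t(q)$ to each cell with time $t$ and state $q$. The successive states of a random point of a cell then follow rules (a)--(c).

Let $\B_i$ be $L^p(\Omega_i, \mu)$, presented by the characteristic functions of its cells. A rational vector can be effectively rewritten in terms of disjoint cells, so $\B_0$ and $\B_1$ are computable presentations.

\begin{lemma}\label{lm:depth}
Let $E$ be a cell of depth $k$, let $t$ be at least the time of $E$, and let $j \geq 1$. The points of $E$ whose state at time $t$ has depth at least $k + j$ form a set of measure at most $\epsilon^j \mu(E)$.
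\end{lemma}

\begin{proof}
For such a point, rule (c) has appended an entry at $j$ or more stages that are later than the time of $E$ and alive at $t$. Whatever the past, an entry is appended at stage $u$ with probability at most $2w_u$. Sum over the $j$-element sets of stages alive at $t$ and apply \eqref{eq:weights}.
\end{proof}

When $q$ is permanent, let $N(q)$ be the set of points whose state is $q$ at infinitely many times.

\begin{lemma}\label{lm:N}
The sets $N(q)$ partition $\Omega_0 \cup \Omega_1$ up to a null set. If $E$ is a cell with permanent state $q$, then $\mu(E \setminus N(q)) \leq \epsilon \mu(E)$, and almost every point of $E$ lies in $N(r)$ for some permanent $r$ that has $q$ as a prefix.
\end{lemma}

\begin{proof}
A permanent prefix of the state of a point is never removed. So, in a cell $E$ of depth $k$, the points that ever acquire a permanent prefix of depth $k + j$ have measure at most $\epsilon^j \mu(E)$ by Lemma \ref{lm:depth}. Hence, for almost every point, the longest permanent prefix is eventually a fixed state $r$. Whenever a later state properly extends $r$, its first additional stage is not permanent, and rule (a) returns the point to $r$ when that stage dies. Thus the point lies in $N(r)$ and in no other of these sets. The inequality is the case $j = 1$.
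\end{proof}

\begin{lemma}\label{lm:type}
Each $\B_i$ is isometric to $\ell^p$ in Case I and to $\ell^p \oplus L^p[0,1]$ in Case II. If $q$ is permanent and frozen, then $N(q)$ consists of atoms. For any permanent $q$, an atom in $N(q)$ has measure between $\frac12 \delta(\lab(q))$ and $\delta(\lab(q))$.
\end{lemma}

\begin{proof}
The measure of a point is the limit of the sizes of its cells. For a point of $N(q)$, this limit is $\delta(\lab(q))$ if $q$ is frozen. If $q$ is active, then in Case I it is $\delta(\lab(q)) \prod_{t > t_0} (1 - 2w_t)$ for some $t_0$, and the product is at least $1 - \epsilon$. If $q$ is active in Case II, the limit is $0$. By Lemma \ref{lm:N}, every $N(q)$ has positive measure. So each $\Omega_i$ has infinitely many atoms, and it has a nonnull nonatomic part only in Case II. The first assertion now follows from the classification of separable measure algebras.
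\end{proof}

\section{A persistence theorem}\label{sec:persist}

We say that $f$ \emph{vanishes on} a set if it is zero almost everywhere on that set. The next theorem says that a vector that does not compute $H$ cannot separate $N(q)$ from the sets that split off from it.

\begin{theorem}\label{thm:persist}
Suppose $Z$ is hard for $X$ and $f$ is an $X$-computable vector of $\B_0$ or $\B_1$. Let $q$ be a permanent active state such that $f$ does not vanish on $N(q)$.
\begin{enumerate}
\item There are $t \in Z$ and $F \neq *$ such that $f$ does not vanish on $N(q \cat (t, F))$.
\item There is an $M$ such that, for infinitely many $t \in Z$, some atom $\alpha$ in $N(q \cat (t, *))$ satisfies $1/M \leq |f(\alpha)| \leq M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose an integer $M$ so that $1/M < |f| < M$ on a nonnull subset of $N(q)$, and let
\[
h = \max\big\{0, \min\{|f| - 1/M,\ M - |f|\}\big\}.
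\]
Since $h$ is obtained from $f$ by a computable $1$-Lipschitz function that fixes $0$, it is an $X$-computable vector. For $t \in Z$ larger than the stages of $q$, let $Y_t$ be $\bigcup_{F \neq *} N(q \cat (t, F))$ for part (1), and let it be $N(q \cat (t, *))$ for part (2). These sets are pairwise disjoint. It suffices to show that $h$ fails to vanish on infinitely many of them. So suppose that $h$ vanishes on $Y_t$ for all $t \in Z$ with $t > n_0$.

Fix a rational $a > 0$ such that $N(q) \cap \{h > 2a\}$ is not null. By the martingale convergence theorem, the density of this set tends to $1$ along the cells of almost each of its points. Infinitely many of those cells have state $q$. So we can fix a cell $E$ with state $q$ such that $h > 2a$ on at least $7/8$ of $E$.

Given a positive rational $\eta \leq a^p \mu(E)/8$, use $X$ to compute a rational vector $g$ with $\norm{h - g}_p^p < \eta$. By Chebyshev's inequality, $|g| > a$ on at least $3/4$ of $E$. Compute an $n \geq n_0$ that bounds the time of $E$ and the times of the cells that occur in $g$.

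Let $t \in Z$ with $t > n$. The function $g$ is constant on each cell of time $t - 1$. By Lemma \ref{lm:depth}, all but a proportion $\epsilon$ of $E$ has state $q$ at time $t - 1$. So the cells of time $t-1$ in $E$ that have state $q$ and on which $|g| > a$ have total measure at least $\mu(E)/2$. Rule (c) applies to each of them. A proportion $w_t$ of it passes to $q \cat (t, *)$, and a proportion $w_t$ passes to the active states $q \cat (t, F)$. These states are permanent, so Lemma \ref{lm:N} gives
\[
\mu\big(Y_t \cap \{|g| > a\}\big) \geq w_t \mu(E)/4.
\]
As $h$ vanishes on these sets,
\[
\frac{a^p \mu(E)}{4} \sum_{t \in Z,\, t > n} w_t \leq \norm{h - g}_p^p < \eta.
\]
Since $X$ computes $n$ from $\eta$, this contradicts the hardness of $Z$.
\end{proof}

\section{Every path computes an isometry}\label{sec:path.to.iso}

\begin{theorem}\label{thm:path.to.iso}
If $X$ computes a path through $S$, then $X$ computes an isometry of $\B_0$ onto $\B_1$.
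\end{theorem}

Fix an $X$-computable path $z$ through $S$. For a state $q$, let $\theta q$ be obtained by replacing each set $F_j$ with $F_j \sd \{z \restr j\}$ and leaving $*$ alone. Since $\partial \{z \restr (j+1)\} = \{z \restr j\}$, the map $\theta$ is an involution of the states. It preserves depth and reverses parity. Since $z \restr j \in S$, it also preserves labels.

Choose an $X$-computable strictly increasing sequence of times $\tau_k$ with $\tau_k > z(0), \ldots, z(k+1)$. At times $t \geq \tau_k$, the map $\theta$ preserves availability and size for all states of depth at most $k + 2$.

\begin{lemma}\label{lm:equivariant}
Suppose $q$ is available at $\tau_k$ and has depth at most $k$, and $r$ has depth at most $k + 1$. The probability of passing from $q$ at time $\tau_k$ to $r$ at time $\tau_{k+1}$ equals that of passing from $\theta q$ to $\theta r$.
\end{lemma}

\begin{proof}
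Replace every state of depth greater than $k + 2$ by its prefix of depth $k + 2$. The truncated process again follows (a)--(c), except that a state of depth $k+2$ moves only by (a). After time $\tau_k$ these rules commute with $\theta$. Indeed, if $j + 1 \leq k + 2$ and $t > \tau_k$, then $F \mapsto F \sd \{z \restr (j+1)\}$ permutes the subsets of $\{0, \ldots, t-1\}^{j+1}$, and it maps the fiber of $\partial$ over $F_j$ onto the fiber over $F_j \sd \{z \restr j\}$. Finally, since $r$ has depth less than $k + 2$, the state is $r$ exactly when the truncated state is $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path.to.iso}]
A \emph{$k$-cell} is a cell with time $\tau_k$ and depth at most $k$. Its \emph{successors} are the $(k+1)$-cells that descend from it. Under the successor relation, the $k$-cells of $\Omega_i$ for $k \in \N$ form an $X$-computable forest $\mathcal{F}_i$.

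We first construct an $X$-computable isomorphism $\beta : \mathcal{F}_0 \to \mathcal{F}_1$ that sends each $k$-cell with state $q$ to a $k$-cell with state $\theta q$. Let $q$ be even, available at $\tau_k$, and of depth at most $k$. Then $\mathcal{F}_0$ has infinitely many roots that are $k$-cells with state $q$, because the original forest does. The same holds for $\mathcal{F}_1$ and $\theta q$. The oracle $X$ can list these roots and pair them off. Now suppose $\beta(E)$ has been defined. By Lemma \ref{lm:equivariant}, and because $\theta$ preserves sizes, $E$ has as many successors with state $r$ as $\beta(E)$ has with state $\theta r$. Pair these off, and continue.

For a $k$-cell $E$, let $E^\circ$ be the set of points of $E$ that pass through an $i$-cell for every $i \geq k$. Thus $E^\circ$ is the disjoint union of the sets $D^\circ$, where $D$ ranges over the successors of $E$. For $j \geq k$, let $E_j$ be the union of the $j$-cells that descend from $E$ in the successor relation. The sets $E_j$ decrease to $E^\circ$, and by Lemma \ref{lm:depth},
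\[
\mu(E_j \setminus E^\circ) \leq \mu(E) \sum_{i > j} \epsilon^{i + 1 - k}.
\]
So $\chi_{E^\circ}$ is $X$-computable uniformly in $E$. Since $\beta$ preserves sizes, we also have $\mu(\beta(E)^\circ) = \mu(E^\circ)$.

The vectors $\chi_{E^\circ}$ are linearly dense. For, let $G$ be any cell, say of depth $d$, and let $j$ be large. By Lemma \ref{lm:depth}, the sets $D^\circ$ for the $j$-cells $D$ that descend from $G$ cover all of $G$ except a set of measure at most $\mu(G) \sum_{i \geq j} \epsilon^{i + 1 - d}$.

By passing to successors, we can rewrite any finite linear combination of the $\chi_{E^\circ}$ in terms of $j$-cells for a single $j$. Distinct $j$-cells are disjoint, and the rewriting commutes with $\beta$. Therefore $\chi_{E^\circ} \mapsto \chi_{\beta(E)^\circ}$ extends to an isometry of $\B_0$ onto $\B_1$, and this isometry is $X$-computable.
\end{proof}

\section{Every isometry computes a path or computes $H$}\label{sec:iso.to.path}

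\begin{theorem}\label{thm:iso.to.path}
If $X$ computes an isometry of $\B_0$ onto $\B_1$ and $H \not\leq_T X$, then $X$ computes a path through $S$.
\end{theorem}

Let $T$ be such an isometry, let $\pi$ be given by Theorem \ref{thm:lamperti}, and let $Z$ be hard for $X$. When $q$ is even, $r$ is odd, and both are permanent, write $q \sim r$ if $\pi(N(q)) \cap N(r)$ is not null. We need two lemmas about this relation.

\begin{lemma}\label{lm:extend}
Suppose $q \sim r$ and $q$ is active.
\begin{enumerate}
\item $\lab(r) = \lab(q)$. In particular, $r$ is active.
\item There are $t \in Z$ and sets $F, F'$ such that $q \cat (t, F) \sim r \cat (t, F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cells with state $r$ cover $N(r)$, so one of them, say $E$, meets $\pi(N(q))$ in a nonnull set. The vector $f = T^{-1}(\chi_E)$ is $X$-computable and has support $\pi^{-1}(E)$. Hence it does not vanish on $N(q)$.

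(1) By Theorem \ref{thm:persist}(2), there is an $M$ such that, for infinitely many $t$, some atom $\alpha_t$ in $N(q \cat (t, *))$ satisfies $1/M \leq |f(\alpha_t)| \leq M$. Then $\pi(\alpha_t)$ is an atom in $E$, and its measure is $|f(\alpha_t)|^p \mu(\alpha_t)$. It lies in $N(r_t)$ for some permanent $r_t$ that has $r$ as a prefix. By Lemma \ref{lm:type},
\[
\frac{1}{2M^p} \leq \frac{\delta(\lab(r_t))}{\delta(\lab(q \cat (t, *)))} \leq 2M^p.
\]
By \eqref{eq:lacunary}, $\lab(r_t) = \lab(q \cat (t, *))$ for all but finitely many of these $t$. So $\lab(r)$ is a prefix of $\lab(q \cat (t, *))$ for two different values of $t$, and hence it is a prefix of $\lab(q)$. In particular, $r$ is active. The same argument now applies to $T^{-1}$ and shows that $\lab(q)$ is a prefix of $\lab(r)$.

(2) By Theorem \ref{thm:persist}(1), $f$ does not vanish on $N(q')$ for some active $q' = q \cat (t, F)$ with $t \in Z$. Thus $\pi(N(q')) \cap E$ is not null. By Lemma \ref{lm:N}, $q' \sim r'$ for some permanent $r'$ that has $r$ as a prefix. By part (1), $r'$ has the same label as $q'$, so it has the form $r \cat (t, F')$.
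\end{proof}

Call a rational vector a \emph{$q$-vector} if it is given as a linear combination of the characteristic functions of pairwise disjoint cells with state $q$.

\begin{lemma}\label{lm:recognize}
Let $q$ be even and $r$ odd, both permanent. Then $q \sim r$ if and only if there are a $q$-vector $g$ and an $r$-vector $g'$ with $\norm{Tg - g'}_p < \frac12 \norm{g}_p$.
\end{lemma}

\begin{proof}
Suppose $g$ and $g'$ exist. After scaling, $\norm{g}_p = 1$ and $\norm{g'}_p < 3/2$. Let $g_0 = g \chi_{N(q)}$ and $g_0' = g' \chi_{N(r)}$. Since $\epsilon^{1/p} \leq 1/10$, Lemma \ref{lm:N} gives $\norm{g - g_0}_p \leq 1/10$ and $\norm{g' - g_0'}_p \leq 3/20$. If $q \not\sim r$, then $Tg_0$ and $g_0'$ are disjointly supported. So $\norm{Tg_0 - g_0'}_p \geq \norm{g_0}_p \geq 9/10$, and $\norm{Tg - g'}_p \geq 13/20$, a contradiction.

Conversely, suppose $q \sim r$. Then there is a nonzero $f$ supported in $N(q)$ such that $Tf$ is supported in $N(r)$. It suffices to show that $f$ is a limit of $q$-vectors, since the same argument applies to $Tf$. Let $g$ be a rational vector close to $f$ that involves only cells of time at most $n$. Let $V$ be the union of the cells with state $q$ and time at least $n$. Since $N(q) \subseteq V$, we have $\norm{f - g \chi_V}_p \leq \norm{f - g}_p$. Now $V$ is a countable disjoint union of cells with state $q$, on each of which $g$ is constant. So $g \chi_V$ is a limit of $q$-vectors.
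\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso.to.path}]
Let $q_0$ and $r_0$ be the even and odd states of depth $0$. Since $N(q_0)$ is not null, $q_0 \sim r$ for some $r$, and $r = r_0$ by Lemma \ref{lm:extend}(1).

Suppose we have active states $q_k \sim r_k$ of depth $k$. Using $X$, search for $t \in Z$ and sets $F, F'$, together with vectors that witness $q_k \cat (t, F) \sim r_k \cat (t, F')$ as in Lemma \ref{lm:recognize}. All the states examined are permanent, because $Z$ consists of permanent stages. The search halts by Lemma \ref{lm:extend}(2), and it yields $q_{k+1} \sim r_{k+1}$.

Let $D_k$ be the symmetric difference of the last sets of $q_k$ and $r_k$. These states have the same label, so $D_k \subseteq S$. Moreover, $D_0 = \{\emp\}$ and $\partial D_{k+1} = D_k$. Hence every node of $D_k$ has a child in $D_{k+1}$. Starting from $\emp$ and always taking the least such child, we obtain an $X$-computable path through $S$.
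\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By Theorems \ref{thm:path.to.iso} and \ref{thm:iso.to.path}, the spectrum of $(\B_0, \B_1)$ includes $\Path(S)$ and is included in $\Path(S) \cup \Cone(\deg H)$. Part (2) now follows from Lemma \ref{lm:type} and Theorem \ref{thm:upper}.

For part (1), it remains to show that in Case I each $\B_i$ has isometry degree $\deg H$. This also implies that $H$ computes an isometry of $\B_0$ onto $\B_1$.

Let $E$ range over the cells that are roots or whose state differs from that of their parent. If $E$ has state $q$, then at each later time $t$ exactly one descendant of $E$ has state $q$. These descendants decrease to an atom, and the one at time $t$ exceeds that atom by measure at most $\mu(E) \sum_{u > t} 2w_u$. Every atom arises from exactly one such $E$. Since $H$ computes these tail sums, it computes a repetition-free list of the normalized characteristic functions of the atoms. So it computes an isometry of $\ell^p$ onto $\B_i$.

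Conversely, suppose $X$ computes an isometry of the standard presentation onto $\B_i$. Take an atom of $\Omega_i$ in $N(q)$ for some active $q$. It is the support of the image of a standard basis vector, and this image is $X$-computable. By Theorem \ref{thm:persist}(1), no set is hard for $X$. So $H \leq_T X$ by Lemma \ref{lm:hard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by Theorems \ref{thm:pi01} and \ref{thm:upper}. They are sufficient by Theorem \ref{thm:core}, with $\mathbf{c} = \mathbf{0}'$ in part (1), because path spectra are closed upward.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degrees}]
By Theorem \ref{thm:main}, the isometry degrees of pairs are the treeable degrees below $\mathbf{0}'$ and $\mathbf{0}''$ respectively. We recall why every $\Delta^0_2$ degree is treeable. Let $\{D_s\}$ be a computable approximation of a set $D$. Consider the sequences $(\nu_n, s_n)_{n \in \N}$ such that $\nu_n$ has length $n$, $\nu_n$ is a prefix of $\nu_{n+1}$, and $s_n$ is the least $s \geq n$ with $D_s \restr n = \nu_n$. They form a $\Pi^0_1$ class. Its only member has $\nu_n = D \restr n$ and is Turing equivalent to $D$.

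The PA degrees form a path spectrum that contains $\mathbf{0}'$. They have no least element, since they contain a minimal pair but not $\mathbf{0}$ \cite{JS}.
\end{proof}

A degree $\mathbf{d}$ is \emph{low for isomorphism} if any two $\mathbf{d}$-computably isomorphic computable structures are computably isomorphic. Franklin and McNicholl show that such a degree has the analogous property for isometries of Banach spaces, and they leave the converse open \cite[Section 5]{FM}. The single space $\ell^p$ already gives the converse.

\begin{corollary}
A degree $\mathbf{d}$ is low for isomorphism if and only if any two $\mathbf{d}$-computably isometric computable presentations of $\ell^p$ are computably isometric.
\end{corollary}

\begin{proof}
The forward implication is from \cite{FM}. For the other, let $\mathbf{d}$ compute an isomorphism between two computable structures. Their isomorphisms, paired with their inverses, are the paths through a computable tree $S$. Take a pair of presentations of $\ell^p$ with spectrum $\Path(S) \cup \Cone(\mathbf{0}')$. This set contains $\mathbf{d}$, so by hypothesis it contains $\mathbf{0}$. Hence $S$ has a computable path.
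\end{proof}

\section{With finitely many atoms, the spectrum is a finite union of cones}\label{sec:finite}

We begin with a normal form that will also serve in the next section. Let $K \subseteq [0,1]$ be the closure of a computable sequence of reals $a_0 = 0, a_1 = 1, a_2, \ldots$. A \emph{gap} of $K$ is a component of $[0,1] \setminus K$. Let $L(K)$ be the closed span in $L^p[0,1]$ of the vectors $\chi_{[0, a_j]}$, presented by these vectors. It consists of the functions that are constant on each gap. It is thus an $L^p$ space whose atoms are the gaps and whose nonatomic part is $L^p(K, \lambda)$. A sequence in $L(K)$ is $X$-computable in $L(K)$ if and only if it is $X$-computable in $L^p[0,1]$.

\begin{lemma}\label{lm:normal}
Every computable presentation of a nonzero $L^p$ space is computably isometric to some $L(K)$.
\end{lemma}

\begin{proof}
Take a computable disintegration $\phi$, scaled so that $\norm{\phi(\emp)}_p = 1$, and let $I_{\emp} = [0,1]$. As the children $\nu'$ of a node $\nu$ are enumerated, assign them consecutive intervals $I_{\nu'}$ of length $\norm{\phi(\nu')}_p^p$, beginning at the left end of $I_\nu$.

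In any finite subtree, subtract from each $\phi(\nu)$ the vectors at the children of $\nu$ in that subtree. The resulting vectors are disjointly supported. So are the corresponding combinations of the $\chi_{I_\nu}$, and the norms agree. Hence $\phi(\nu) \mapsto \chi_{I_\nu}$ extends to a computable isometry onto $L(K)$, where $K$ is the closure of the set of endpoints.
\end{proof}

For a right-c.e.\ real $\alpha \in (0,1)$, let $M(\alpha) = L(\{0\} \cup [\alpha, 1])$, where the dense sequence lists $0$ and the rationals in $(\alpha, 1]$. Let $M(\alpha_1, \ldots, \alpha_n) = M(\alpha_1) \oplus \cdots \oplus M(\alpha_n)$. This is a computable presentation of $\ell^p_n \oplus L^p[0,1]$.

\begin{lemma}\label{lm:finite.normal}
Every computable presentation of $\ell^p_n \oplus L^p[0,1]$ is computably isometric to some $M(\alpha_1, \ldots, \alpha_n)$.
\end{lemma}

\begin{proof}
We may assume the presentation is $L(K)$, where $K$ has $n$ gaps and positive measure. Fix a rational in each gap $(l, r)$. Taking the nearest of $a_0, \ldots, a_{s+1}$ on either side of it, we obtain computable monotone sequences $l_s \to l$ and $r_s \to r$ in $K$. Discard finitely many terms, so that the $n$ intervals $[l_0, r_0]$ do not overlap and have total length less than $1$. The remainder of $[0,1]$ is a finite union of intervals in $K$ with computable endpoints. Divide it at computable points into $n$ parts of positive measure, one for each gap.

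For each gap, rearrange $[l_0, r_0]$ and the associated part as follows. Translate $(l, r)$ to $(0, r - l)$. For each $s$, translate $[l_s, l_{s+1}]$ and $[r_{s+1}, r_s]$ so that together they fill $[r_{s+1} - l_{s+1}, r_s - l_s]$. Translate the intervals of the associated part so that they fill $[r_0 - l_0, \gamma]$; here $\gamma$ is computable.

The induced isometry sends $\chi_{[l_s, r_s]}$ to $\chi_{[0, r_s - l_s]}$. It is also uniformly computable on the characteristic functions of the dyadic subdivisions of the translated intervals other than the gaps. Together these vectors are linearly dense, so the isometry is computable. Dilating by $1/\gamma$ and normalizing produces the summand $M((r - l)/\gamma)$.
\end{proof}

\begin{lemma}\label{lm:ratios}
An oracle $X$ computes an isometry of $M(\alpha_1, \ldots, \alpha_n)$ onto $M(\beta_1, \ldots, \beta_n)$ if and only if, for some permutation $\sigma$, it computes all the ratios $\beta_{\sigma(i)} / \alpha_i$.
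\end{lemma}

\begin{proof}
An isometry $T$ carries the $i$th gap to the $\sigma(i)$th gap for some permutation $\sigma$. Let $f$ be the constant $1$ in the $i$th summand. By Theorem \ref{thm:lamperti}, $|Tf|^p$ equals $\alpha_i / \beta_{\sigma(i)}$ on the $\sigma(i)$th gap. If $T$ is $X$-computable, then $X$ computes this value by averaging over a fixed rational subinterval of that gap.

For the converse, it is enough to treat one summand. Suppose $X$ computes $\rho = \beta/\alpha$. Fix a rational $a \in (\alpha, 1)$ with $\rho a < 1$. Let $u$ be the increasing homeomorphism of $[0,1]$ that equals $\rho x$ on $[0,a]$ and is affine on $[a, 1]$. Then $f \mapsto (u')^{1/p} \cdot (f \circ u)$ is an $X$-computable isometry of $L^p[0,1]$ that maps $M(\beta)$ onto $M(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $x_i = -\log \alpha_i$ and $y_i = -\log \beta_i$. These range over all positive left-c.e.\ reals, and adding one integer to all of them does not change \eqref{eq:cones}. So the first assertion follows from Lemmas \ref{lm:finite.normal} and \ref{lm:ratios}. A least element of \eqref{eq:cones} is the base of one of the cones, so it is the degree of an $n$-tuple of d.c.e.\ reals. When $n = 1$ there is only one cone.

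Now let $a_1, b_1, \ldots, a_n, b_n$ be left-c.e. Put $w = \sum_i (a_i + b_i)$, $x_i = a_i + 2iw$, and $y_i = b_i + 2iw$. The identity permutation contributes the cone above $(a_1 - b_1, \ldots, a_n - b_n)$. Any other $\sigma$ has $j = \sigma(i) < i$ for some $i$, and
\[
x_i - y_j = w + a_i + (w - b_j) + 2(i - j - 1)w
\]
is a sum of left-c.e.\ reals. It therefore computes $w$, and so it computes every $a_k$ and $b_k$. Hence the pair has isometry degree $\deg(a_1 - b_1, \ldots, a_n - b_n)$.

Finally, let $n \geq 2$, and let $a$ and $b$ be left-c.e.\ reals of incomparable degree. Take $(x_i) = (a + b, 0, \ldots, 0)$ and $(y_i) = (a, b, 0, \ldots, 0)$. Each difference $x_1 - y_j$ computes $a$ or $b$. The identity and the transposition of $1$ and $2$ contribute $\Cone(\deg b)$ and $\Cone(\deg a)$. So the spectrum is the union of these two cones, which has no least element.
\end{proof}

The standard presentation corresponds to computable $y_i$, and the spectrum is then the cone above the c.e.\ degree of $x_1 + \cdots + x_n$. This special case is essentially known; see \cite{BM} and \cite[Theorem 6.5]{FM}.

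\section{Every computable copy of $\ell^p \oplus L^p[0,1]$ has a 2-CEA isometry degree}\label{sec:standard}

By Lemma \ref{lm:normal}, it suffices to consider $L(K)$, where $K$ has infinitely many gaps and $\lambda(K) > 0$. Say that $X$ \emph{lists the gaps} if it computes a sequence of pairs of reals that enumerates the gaps without repetition.

\begin{lemma}\label{lm:gaps}
There is a c.e.\ set $C_K$ such that $X$ lists the gaps if and only if $C_K \leq_T X$.
\end{lemma}

\begin{proof}
The distances from the rationals in $[0,1]$ to $K$ are uniformly right-c.e. By compression, there is a c.e.\ set $C_K$ such that $X$ computes these distances if and only if $C_K \leq_T X$. A list of the gaps approximates the distances from below, and so it computes them.

Conversely, suppose $X$ computes the distances. Then it enumerates the closed rational intervals that miss $K$. Given a rational outside $K$, these intervals approximate the endpoints of its gap from inside, and the points $a_j$ approximate them from outside. Two rationals outside $K$ either span an interval that misses $K$ or are separated by some $a_j$. So $X$ can also avoid repetitions.
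\end{proof}

\begin{lemma}\label{lm:standard}
An oracle $X$ computes an isometry of the standard presentation onto $L(K)$ if and only if it lists the gaps and computes $\lambda(K)$.
\end{lemma}

\begin{proof}
Let $T$ be such an isometry, and let $e_0, e_1, \ldots$ be the standard basis of $\ell^p$. By Theorem \ref{thm:lamperti}, $|Te_j|^p = \chi_{G_j}/\lambda(G_j)$, where $G_0, G_1, \ldots$ enumerates the gaps without repetition. The function $x \mapsto \int_0^x |Te_j|^p$ is $X$-computable uniformly in $j$. It takes each of the values $1/3$ and $2/3$ exactly once, so $X$ computes these two points and hence the endpoints of $G_j$. Also, $T$ carries the computable projection onto $L^p[0,1]$ to multiplication by $\chi_K$. So $X$ computes the vector $\chi_K$ and the real $\lambda(K)$.

Conversely, suppose $X$ lists the gaps as $G_0, G_1, \ldots$ and computes $\lambda(K)$. Then it computes $\sum_{j > n} \lambda(G_j)$ uniformly in $n$. So it computes the vector $\chi_K$ and the function $u(x) = \lambda(K \cap [0,x]) / \lambda(K)$. Define
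\[
Te_j = \lambda(G_j)^{-1/p} \chi_{G_j}, \qquad Tf = \lambda(K)^{-1/p} \chi_K \cdot (f \circ u) \quad (f \in L^p[0,1]).
\]
This gives an isometry onto $L(K)$. To approximate $T\chi_{[0,y]}$, find a rational $x$ with $u(x)$ close to $y$ and use $\lambda(K)^{-1/p} \chi_K \chi_{[0,x]}$. Thus $T$ is $X$-computable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
By the two lemmas, $L(K)$ has isometry degree $\deg(C_K) \vee \deg(\lambda(K))$. Since $\lambda(K) = 1 - \sum_j \lambda(G_j)$ is right-c.e.\ relative to $C_K$, this degree is 2-CEA.

Conversely, every 2-CEA degree contains an infinite and coinfinite set $D = \operatorname{dom} \Phi^C$, where $C$ is c.e.\ and $C \leq_T D$. For each $n$, begin with the endpoints of $J_n = [2^{-n-1}, 2^{-n}]$. At stage $s$, bisect all the current subintervals of $J_n$, unless $\Phi_s^{C_s}(n)$ converges and $C_s$ agrees with $C_{s+1}$ below its use. Let $K$ be the closure of the set of all the division points.

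If $n \notin D$, then $J_n \subseteq K$. If $n \in D$, then the bisection of $J_n$ stops, and $C$ can recognize a stage by which it has stopped. So $K$ has positive measure and infinitely many gaps, and $C$ lists the gaps. Moreover, $\lambda(K) = \sum_{n \notin D} 2^{-n-1}$ is Turing equivalent to $D$. Hence $L(K)$ has isometry degree $\deg D$.
\end{proof}

Every nonzero 2-CEA degree bounds a nonzero c.e.\ degree. So a degree is low for isometric isomorphism with the standard presentation of $\ell^p \oplus L^p[0,1]$, in the sense of \cite{FM}, exactly when it bounds no nonzero c.e.\ degree. Theorem 6.6 of the arXiv version of \cite{FM} has ``$\Sigma^0_2$'' in place of ``c.e.'' A minimal degree below $\mathbf{0}'$ separates the two conditions, so that statement needs to be amended. We have not used it.

\section{Conclusion}\label{sec:conclusion}

The isometry spectra of pairs of computable presentations are now classified for every separable $L^p$ space with computable exponent. For the spaces that are not computably categorical, the resulting isometry degrees are as follows.

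\begin{center}
\begin{tabular}{lll}
Space & Single presentations & Pairs \\ \hline
$\ell^p_n \oplus L^p[0,1]$ & c.e. & $n$-tuples of d.c.e.\ reals \\
$\ell^p$ & c.e.\ \cite{MS} & $\Delta^0_2$ \\
$\ell^p \oplus L^p[0,1]$ & 2-CEA & treeable and $\leq \mathbf{0}''$
\end{tabular}
\end{center}

A single presentation always has an isometry degree. Among these spaces, only $\ell^p_1 \oplus L^p[0,1]$ has the property that every pair does. Since some $\Delta^0_2$ degree contains no d.c.e.\ real \cite{DWZ}, that space and $\ell^p$ have different isometry degrees of pairs, although they have the same degree of categoricity.

We close with a question. Theorem \ref{thm:core} describes the spectra of pairs of presentations of $\ell^p$ whose two isometry degrees are the same given c.e.\ degree. Which spectra occur when two different c.e.\ degrees are prescribed?

\begin{thebibliography}{99}

\bibitem{BM} T. A. Brown and T. H. McNicholl, \emph{Analytic computable structure theory and $L^p$-spaces part 2}, Arch. Math. Logic \textbf{59} (2020); arXiv:1801.00355.

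\bibitem{CMS} J. Clanin, T. H. McNicholl, and D. M. Stull, \emph{Analytic computable structure theory and $L^p$ spaces}, Fund. Math. \textbf{244} (2019), 255--285.

\bibitem{CR} B. F. Csima and D. Rossegger, \emph{Degrees of categoricity and treeable degrees}, arXiv:2209.04524.

\bibitem{DWZ} R. Downey, G. Wu, and X. Zheng, \emph{Degrees of d.c.e.\ reals}, Math. Log. Q. \textbf{50} (2004), 345--350.

\bibitem{FM} J. N. Y. Franklin and T. H. McNicholl, \emph{Degrees of and lowness for isometric isomorphism}, J. Log. Anal. \textbf{12} (2020); arXiv:1911.05899.

\bibitem{FT} J. N. Y. Franklin and D. Turetsky, \emph{Taking the path computably travelled}, arXiv:1905.12199.

\bibitem{JS} C. G. Jockusch, Jr. and R. I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{KM} J. F. Knight and J. Millar, \emph{Computable structures of rank $\omega_1^{CK}$}, arXiv:math/0508507.

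\bibitem{LG} J. Lakerdas-Gayle, \emph{Isomorphism spectra and computably composite structures}, arXiv:2501.16586.

\bibitem{Lam} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem{M17} T. H. McNicholl, \emph{Computable copies of $\ell^p$}, Computability \textbf{6} (2017), 391--408.

\bibitem{M20} T. H. McNicholl, \emph{Computing the exponent of a Lebesgue space}, arXiv:1912.13087.

\bibitem{MS} T. H. McNicholl and D. M. Stull, \emph{The isometry degree of a computable copy of $\ell^p$}, Computability \textbf{8} (2019), 179--189; arXiv:1605.00641.

\bibitem{Mor} A. S. Morozov, \emph{Functional trees and automorphisms of models}, Algebra and Logic \textbf{32} (1993), 28--38.

\bibitem{Tur} D. Turetsky, \emph{Coding in the automorphism group of a computably categorical structure}, arXiv:1905.07850.

\bibitem{XZ} R. Xie and X. Zhao, \emph{Computable presentations of separable Lebesgue spaces}, arXiv:2610.30565.

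\end{thebibliography}
\end{document}
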